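\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The Strauss conjecture in high dimensions]
{The Strauss conjecture on asymptotically flat space-times of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove small data global existence above the Strauss exponent in every
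spatial dimension $n\ge5$, for short range perturbations of Minkowski
space-time that satisfy a localized energy estimate. The perturbations may
be large and time-dependent, no symmetry is assumed, and weak trapping is
allowed. Earlier results on curved backgrounds required $n\le4$. We also
treat exterior domains. The main tool is a variable coefficient version of
the weighted Strichartz estimate of Georgiev, Lindblad and Sogge. It costs a
fractional number of vector fields, which is small enough to be applied to
$|u|^p$ however close $p$ is to $1$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns small solutions to semilinear wave equations on curved
backgrounds of spatial dimension $n\ge5$. On $M=\R_+\times\R^n$ we study
\begin{equation}\label{main}
Pu=F_p(u),\qquad u(0,x)=u_0(x),\quad \pa_tu(0,x)=u_1(x),
\end{equation}
where
\[P=\pa_\alpha g^{\alpha\beta}\pa_\beta+b^\alpha\pa_\alpha+c\]
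has smooth real coefficients. The covariant operator $\Box_g$ has this form.
The nonlinearity $F_p\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is real and
satisfies
\begin{equation}\label{Fp}
\sum_{0\le j\le2}|u|^j|\pa_u^jF_p(u)|\les|u|^p\quad\text{for all }u\ne0.
\end{equation}
The models are $\pm|u|^p$ and $\pm|u|^{p-1}u$. We impose \eqref{Fp} for large
$u$ as well, because our solutions are not known to be bounded. The Strauss
exponent $p_c$ is the positive root of
\[(n-1)p^2-(n+1)p-2=0.\]

{\bf Hypothesis 1: Asymptotic flatness.} Let $\cS^{-m}$ consist of the smooth
functions $e$ on $M$ with
\[\sum_{j\ge0}2^{j(m+l)}\sup_{t\ge0,\ \jx\approx2^j}|\pa_{t,x}^le|<\infty,
\qquad l=0,1,2,\dots.\]
With $\mathbf m=\operatorname{diag}(-1,1,\dots,1)$, we require
\begin{equation}\tag{H1}\label{H1}
g^{\alpha\beta}-\mathbf m^{\alpha\beta}\in\cS^{-1},\qquad
b^\alpha\in\cS^{-2},\qquad c\in\cS^{-3}.
\end{equation}
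As part of \eqref{H1}, the time slices are uniformly space-like: $-g^{00}$
and the matrix $(g^{ij}-g^{0i}g^{0j}/g^{00})$ are bounded below by a positive
constant. For $P=\Box_g$, the conditions on $b$ and $c$ follow from those on
$g$.

{\bf Hypothesis 2: Localized energy.} Let $P^{-1}f$ denote the solution of
$Pu=f$ with vanishing Cauchy data. We require that, for some $\kappa\ge0$,
every ball $B$ and all $f\in C_0^\infty((0,\infty)\times B)$,
\begin{equation}\tag{H2}\label{H2}
\|\pa^{\le1}P^{-1}f\|_{L^2_tH^{l-\kappa}(B)}\le C_B
\|\pa^{\le l}f\|_{L^2_{t,x}},\qquad l=0,2.
\end{equation}
For $\kappa=0$ this is a local form of the usual nontrapping estimate.

\begin{thm}\label{thm1}
Let $n\ge5$ and $p_c<p<1+\frac4{n-3}$. There is $\kappa_0(n,p)>0$ such that,
if \eqref{H1} holds and \eqref{H2} holds with $\kappa\le\kappa_0$, then
\eqref{main} has a global solution whenever
$\|\jx^4u_0\|_{H^4}+\|\jx^4u_1\|_{H^4}$ is sufficiently small.
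\end{thm}

Theorem~\ref{thm-main} gives the bounds on the solution. The range of $p$
contains the conformal power $p_{\mathrm{conf}}=1+\frac4{n-1}$ and the energy
critical power. Its upper end only restricts the growth of $F_p$ at infinity,
since $p$ can always be lowered in \eqref{Fp} for $|u|\le1$. Its lower end is
sharp already on Minkowski space \cite{Sid,YZ}.

For obstacles we prove the following.

\begin{thm}\label{thm2}
Let $n\ge5$ and $p_c<p<p_{\mathrm{conf}}$. Let $\cO=\R^n\setminus\cK$, where
$\cK$ is compact with smooth boundary, and let $u_0,u_1\in C_0^\infty(\cO)$.
Consider $\Box u=F_p(u)$ on $\R_+\times\cO$ with Dirichlet conditions and
data $(\ep u_0,\ep u_1)$. For small $\ep$ there is a global weak solution,
lying in $H^1((0,T)\times\cO)$ for every $T$, in each of these cases:
\begin{enumerate}
\item[(a)] $\cK$ is star-shaped;
\item[(b)] $\cK$ is nontrapping and $|F_p'(u)|\les|u|^{2/(n-3)}$ for $|u|\ge1$.
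\end{enumerate}
\end{thm}

On Minkowski space the problem goes back to John \cite{John}. Existence in
all dimensions is due to Georgiev, Lindblad and Sogge \cite{GLS}, and Tataru
\cite{Ta01} gave another proof. For $n=3,4$, exterior domains were treated in
\cite{DMSZ,HMSSZ}, asymptotically Euclidean manifolds in \cite{SW,WY}, and
Kerr backgrounds in \cite{LMSTW}. Metcalfe and Wang \cite{MW} unified these
results, and theirs is the work closest to ours. A different approach for
$n=3$ appears in \cite{AMW}. For $n\ge5$ we know of no earlier result that
reaches $p_c$ for nonradial data, even for a small compactly supported
perturbation of the metric or outside a ball.

Theorem~\ref{thm1} removes the restriction on the dimension in \cite{MW}, but
under stronger hypotheses. The metric decays at the short range rate of
\cite{MW}, and the radial long range part permitted there is absent. We also
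ask for more smoothness, one more power of decay from $b$ and $c$, and a
localized energy estimate with $L^2_t$ forcing that loses only a small
fraction of a derivative. We have not been able to decide whether the
hypotheses of \cite{MW} suffice in all dimensions, and we make no claim about
black hole backgrounds.

The difficulty is that $p_c<2$ for $n\ge5$, and $p_c\to1$ as $n\to\infty$.
The method of \cite{MW} applies two vector fields to $F_p(u)$ and uses
$H^2(\mathbb S^{n-1})\subset L^\infty$, and both steps fail. The estimate of
\cite{GLS} needs no vector fields, but it is dispersive, and even small
perturbations of the metric can refocus rays.

We therefore use \cite{GLS} only for $\Box^{-1}f$. For a short range
perturbation, $P^{-1}f-\Box^{-1}f$ is essentially the derivative of a wave
that is bounded in $\dot H^{1/2}$. This gains a full power of $|t-r|$ in
$L^q$, provided that more than $\frac12+n(\frac12-\frac1q)$ vector fields are
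available. An inequality of the type found by Bourdaud and Meyer \cite{BM}
shows that the nonlinearity tolerates any number below $1+\frac1q$. The first
number is smaller than the second exactly when $q<\frac{2(n+1)}{n-1}$.

\subsection{Notations}
We write $\Box=-\pa_t^2+\Delta$, $\pa=(\pa_t,\nabla)$, $r=|x|$ and
\[\sigma=\langle t+r\rangle\langle t-r\rangle.\]
The vector fields $Z$ are
\[\pa_\alpha,\qquad\Omega_{ij}=x_i\pa_j-x_j\pa_i,\qquad
L_i=t\pa_i+x_i\pa_t,\qquad S=t\pa_t+x\cdot\nabla.\]
A product of $|I|$ of them is denoted $Z^I$, and $Z^{\le k}w$ is the
collection of all $Z^Iw$ with $|I|\le k$. The weight $\sigma$ is smooth and
$|Z^I\sigma|\les\sigma$. We fix $\phi\in C^\infty(\R)$ equal to $1$ on
$(-\infty,2]$ and to $0$ on $[3,\infty)$.

Throughout, $2<q<q_0=\frac{2(n+1)}{n-1}$, and
\[a=\frac12-\frac1q,\qquad\vartheta=1-(n+1)a\in(0,1),\qquad
\mu>\frac\vartheta2.\]
We fix $0<\nu_0<\min(\frac14,\frac\vartheta2,\mu-\frac\vartheta2)$. For
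$0\le\nu\le\nu_0$ we set
\[\frac1{q_\nu}=\frac12-\frac{1-2\nu}{n+1},\qquad
\frac1{p_\nu}=\frac1{q_\nu}-\nu,\qquad\frac n{m_\nu}=\frac{n+1}2-\nu.\]
Then $q<q_\nu$, the pair $(p_\nu,q_\nu)$ is a sharp Strichartz pair at
regularity $\frac12-\nu$, and $L^{m_\nu}(\R^n)\subset\dot H^{\nu-1/2}$.

\section{Discussion of Hypothesis 2}

We list some backgrounds to which Theorem~\ref{thm1} applies, and then put
\eqref{H2} in the form that will be used.

\subsection{Small time-dependent perturbations}
If sufficiently many of the seminorms in \eqref{H1} are small, then
\eqref{H2} holds with $\kappa=0$. The case $l=0$ is contained in \cite{MT}.
For $l=2$ one differentiates the equation and absorbs the commutators.

\subsection{Asymptotically Euclidean manifolds}
Let $P=-\pa_t^2+\Delta_g$ with $g=g(x)$. By Plancherel's theorem and elliptic
regularity, \eqref{H2} follows from the bounds
\[\|\chi(-\Delta_g-\lambda^2)^{-1}\chi\|_{L^2\to L^2}\les
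\langle\lambda\rangle^{\kappa-1},\qquad\operatorname{Im}\lambda>0,\quad
\chi\in C_0^\infty.\]
They hold with $\kappa=0$ when $g$ is nontrapping; see \cite{BH,BR}. So
Theorem~\ref{thm1} is unconditional for every short range nontrapping metric.

\subsection{Hyperbolic trapping}
Suppose instead that $g$ is Euclidean outside a compact set, and that its
trapped set is hyperbolic and satisfies the pressure condition of \cite{NZ}.
The resolvent bound then loses only a logarithm, so \eqref{H2} holds for
every $\kappa>0$.

\subsection{Forcing with spatial regularity only}
Let $J=[t_0,t_1]\subset\R_+$ have length at most $3$. For integers $l\ge0$
and $s\le l+\nu_0-\frac12$, the local energy and Strichartz inequalities
\cite{MSS,Ta02} give, uniformly in $J$,
\begin{align}
\|\pa^{\le1}w\|_{L^\infty_JH^s}&\les\|\pa^{\le1}w(t_0)\|_{H^s}
+\|Pw\|_{L^1_JH^s+L^{q'}_JW^{l,q'}},\label{loc1}\\
\|w\|_{(L^q\cap L^{q_0})(J\times\R^n)}&\les\|\pa^{\le1}w(t_0)\|_{H^{-1/2}}
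+\|Pw\|_{L^1_JH^{-1/2}+L^{q'}_JL^{q'}}.\label{loc2}
\end{align}
The gain of $\nu_0$ derivatives is available because the sharp Strichartz
pair with spatial exponent $q$ has regularity $\frac{1-\vartheta}2$ and time
exponent at least $q$.

Put $w_j=P^{-1}(\mathbf 1_{[j,j+1]}(t)f)$ and
\[Ef=\sum_{j\ge0}\phi(t-j)w_j,\qquad E'f=\sum_{j\ge0}[P,\phi(t-j)]w_j.\]
Then $PEf=f+E'f$, and both operators enlarge spatial supports by a bounded
amount. By \eqref{loc1} and $\ell^{q'}\subset\ell^2$, for $k\ge0$,
\begin{equation}\label{param}
\|\jt^k\pa^{\le1}Ef\|_{L^2H^s}+\|\jt^kE'f\|_{L^2H^s}
\les\|\jt^kf\|_{L^2H^s+L^{q'}W^{l,q'}}.
\end{equation}
Since $Pw_j=0$ for $t>j+1$, time derivatives of $E'f$ can be traded for
spatial ones, so $\|\pa^{\le l}E'f\|_{L^2}\les\|f\|_{L^2H^l}$. Also $E'f=0$
for $t<2$. We apply \eqref{H2} to the last term of $P^{-1}f=Ef-P^{-1}E'f$ and
interpolate. For $f$ supported in $\R_+\times B$, this gives
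\begin{equation}\label{LE}
\|\pa^{\le1}P^{-1}f\|_{L^2H^{s-\kappa}(B)}\les\|f\|_{L^2H^s},\qquad0\le s\le2.
\end{equation}

\section{Sobolev-type estimates}

As in \cite{MTT}, we decompose $M$ according to the dyadic sizes
$T\approx\langle t+r\rangle$ and $U\approx\langle t-r\rangle$. If
$U\approx T$, we cover the corresponding region by $O(1)$ cubes in $M$ of
side $\approx T$. If $U\ll T$, we cover it by $O(1)$ sets that are cubes in
the variables $t/T$, $(t-r)/U$ and local coordinates on $\mathbb S^{n-1}$. We
call these sets \emph{cells}. They are chosen with bounded overlap, and so
that $\langle t+r\rangle\approx T$ and $\langle t-r\rangle\approx U$ on each.

A cell $D$ has coordinates $y=(y^0,y')\in[0,1]^{1+n}$, where $y^0$ is an
affine function of $t$, and $|D|\approx T^nU$. On $D$ the fields $\pa_y$ and
$Z$ are combinations of one another, with coefficients bounded in
$C^\infty_y$. For $U\ll T$ this follows from
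$(t\pm r)(\pa_t\pm\pa_r)=S\pm\frac xr\cdot L$, and for $U\approx T$ from the
standard expression of $(t^2-r^2)\pa$ through $Z$. We fix a subordinate
partition of unity $\zeta_D$ on $M$ with $|Z^I\zeta_D|\les1$.

We shall also use
\begin{equation}\label{tZ}
t\pa_t=S-x\cdot\nabla,\qquad t\pa_i=L_i-x_i\pa_t.
\end{equation}
For $l\le2$, these express $t^l\pa^l$ through $Z^{\le l}$ with coefficients
that are polynomials in $x$.

\begin{lem}[Hardy estimates]
If $1<m<\infty$, $d\ge0$, and $i\ge0$ is an integer with $(d+i)m<n$, then
\begin{equation}\label{hardy}
\|\jt^i\jx^{-d-i}w(t)\|_{L^m_x}\les\|\jx^{-d}Z^{\le i}w(t)\|_{L^m_x}.
\end{equation}
For any ball $B$ and $k=1,2$,
\begin{equation}\label{hardy2}
\|\jt^{k+2\mu}\pa^{\le k}f\|_{L^{q'}(\R_+\times B)}
\les\|\sigma^\mu Z^{\le k}f\|_{L^{q'}}.
\end{equation}
\end{lem}

\begin{proof}
In \eqref{hardy} only the region $t\ge1$, $r\le t/4$ needs attention. Let
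$\chi$ equal $1$ for $r\le\frac14$ and vanish for $r\ge\frac12$. Then
$t^i|\nabla^i(\chi(x/t)w)|\les|Z^{\le i}w|$. Now apply $i$ times the
inequality $\|\jx^{-d'-1}v\|_{L^m}\les\|\jx^{-d'}\nabla v\|_{L^m}$, valid for
$(d'+1)m<n$. For \eqref{hardy2}, use $\jt^l|\pa^lf|\les|Z^{\le l}f|$ on
$\R_+\times B$, and apply \eqref{hardy} to $\sigma^\mu Z^{\le l}f$ with $d=0$
and $i=k-l$.
\end{proof}

\begin{lem}[Trace estimates]\label{lem-trace}
For $0\le\nu\le\nu_0$ and $k=1,2$,
\begin{gather}
\|\sigma^{-\mu}w\|_{L^q}\les\|w\|_{L^\infty\dot H^{1/2-\nu}}
+\|w\|_{L^{p_\nu}L^{q_\nu}},\label{cone}\\
\|f\|_{L^1\dot H^{\nu-1/2}+L^{p_\nu'}L^{q_\nu'}}
\les\|\sigma^\mu f\|_{L^{q'}},\label{conedual}\\
\sum_{l<k}\|\jx^{l+1}\pa^lf(0)\|_{L^{m_\nu}}
\les\|\sigma^\mu Z^{\le k}f\|_{L^{q'}}.\label{trace}
\end{gather}
\end{lem}

\begin{proof}
Normalize the right side of \eqref{cone} to be $1$. A time slice $D_t$ of a
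cell has measure $\les T^{n-1}U$, and it meets a ball of radius $\rho$ in
measure $\les\rho^{n-1}U$. For the Littlewood--Paley projections $S_l$,
Schur's test therefore gives
\[\|S_lw\|_{L^2(D_t)}^2\les\min(1,2^lU,2^{ln}T^{n-1}U)\|S_lw\|_{L^2_x}^2.\]
Summing in $l$ yields $\|w\|_{L^2(D)}\les(TU)^{1/2}\log(2T)$. H\"older's
inequality in $t$ yields $\|w\|_{L^{q_\nu}(D)}\les T^\nu$. Since
$\frac1q=\frac\theta2+\frac{1-\theta}{q_\nu}$ with $0\le\theta\le\vartheta$,
\[\|w\|_{L^q(D)}\les(TU)^{\vartheta/2}T^\nu\log(2T).\]
As $\mu>\frac\vartheta2+\nu$, we may sum over the cells. This proves
\eqref{cone}, and \eqref{conedual} is its dual.

A cell meeting $t=0$ is a cube of side $\approx T$. The trace maps $W^{1,q'}$
of the unit cube into $L^{m_\nu}$ of a face, because
$\frac{n+1}{q'}-1=\frac{n+1}2-\vartheta\le\frac n{m_\nu}$. By scaling,
\[T^{l+1}\|\pa^lf(0)\|_{L^{m_\nu}(D_0)}\les
T^{\vartheta-\nu}\|Z^{\le l+1}f\|_{L^{q'}(D)}.\]
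Since $\sigma^\mu\approx T^{2\mu}$ there, \eqref{trace} follows.
\end{proof}

\begin{lem}[Weighted Sobolev estimates]
With $q_*=\frac{2(n+1)}{n-3}$,
\begin{equation}\label{sob}
\|\sigma^{1/2}w\|_{L^{q_*}}\les\|Z^{\le1}w\|_{L^{q_0}}.
\end{equation}
For $k=1,2$ and $0\le\theta\le\frac12$,
\begin{equation}\label{KS}
\|\zeta_Dw(t)\|_{H^{k-\theta}_{y'}}\les
U^{-\theta}(T^{n-1}U)^{-1/2}\|Z^{\le k}w(t)\|_{\dot H^{-\theta}_x}.
\end{equation}
\end{lem}

\begin{proof}
Sobolev's inequality in $y$ bounds the $L^{q_*}(D)$ norm of $w$ by
$|D|^{-1/(n+1)}\|Z^{\le1}w\|_{L^{q_0}(D)}$, and
$|D|^{-1/(n+1)}\les(TU)^{-1/2}$. This gives \eqref{sob}.

The $y'$ derivatives of $\zeta_Dw(t)$ of order at most $k$ are sums of terms
$eZ^Iw(t)$, with $|I|\le k$ and $e$ bounded in $C_0^\infty$. Pair such a term
with $\psi\in H^\theta_{y'}$ and change variables. The result is
$(T^{n-1}U)^{-1}\int Z^Iw\,\tilde e\psi\,dx$, with $\tilde e$ of the same
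kind as $e$. Finally,
\[\|\tilde e\psi\|_{\dot H^\theta_x}\les
U^{-\theta}(T^{n-1}U)^{1/2}\|\psi\|_{H^\theta_{y'}}.\]
This holds for $\theta=0,1$ because $|\nabla_xy'|\les U^{-1}$, and in between
by interpolation.
\end{proof}

We measure a fractional number of vector fields on the cells. On the unit
cube, let $B^1_m=W^{1,m}$ and $B^{1+j}_m=(W^{1,m},W^{2,m})_{j,q}$ for
$0<j<1$. The latter is the Besov space $B^{1+j}_{m,q}$. By
\cite[\S18]{BIN}, it has the equivalent norm
\[\|w\|_{W^{1,m}}+\sum_i\Bigl(\int_0^1h^{-jq}
\|\pa_iw(\cdot+he_i)-\pa_iw\|_{L^m}^q\frac{dh}h\Bigr)^{1/q},\]
where the differences are taken inside the cube. Using the coordinates $y$,
we set
\[\|w\|_{k,m,D}=|D|^{1/m}\|w\|_{B^k_m},\qquad1\le k<2.\]

The next lemma is a variant of results of Bourdaud and Meyer \cite{BM},
Oswald \cite{Osw} and Kateb \cite{Kat}. The use of Hardy's inequality on
nodal intervals comes from \cite{BM}. We give a proof because we need a form
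that contains no $L^\infty$ norm.

\begin{lem}[Chain rule]\label{lem-chain}
If \eqref{Fp} holds with $p>1$, and $1\le k<1+\frac1q$, then
\[\|F_p(u)\|_{k,q',D}\les\bigl\||u|^{p-1}\bigr\|_{L^{q/(q-2)}(D)}
\|u\|_{k,q,D}.\]
\end{lem}

\begin{proof}
The powers of $|D|$ agree, so we work on the unit cube. The $W^{1,q'}$ norm
is bounded by H\"older's inequality. Let $k=1+j$ with $0<jq<1$, and put
\[\Lambda(x,z)=\frac{|u(x)-u(z)|}{|u(x)|+|u(z)|}\le1,\]
with $0/0=0$. Then
\[|F_p'(u(x))-F_p'(u(z))|\les(|u(x)|+|u(z)|)^{p-1}\Lambda(x,z).\]
For $\Lambda\ge\frac12$ this follows from the bound on $F_p'$. Otherwise
$u(x)$ and $u(z)$ are comparable and have the same sign, and we use the bound
on $F_p''$. Hence, for $z=x+he_i$, the difference of $F_p'(u)\pa_iu$ between
$x$ and $z$ is at most a constant times
\[(|u(x)|+|u(z)|)^{p-1}\bigl(|\pa_iu(x)-\pa_iu(z)|
+|\pa_iu(x)|\Lambda(x,z)\bigr).\]
By H\"older's inequality at fixed $h$ and Fubini's theorem, it remains to
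prove the following for functions $u$ on $(0,1)$, with $w=u'$:
\begin{equation}\label{BM}
\int_0^1\!\!\int_0^1\frac{|w(x)|^q\Lambda(x,z)^q}{|x-z|^{1+jq}}\,dz\,dx
\les\|w\|_{W^{j,q}}^q.
\end{equation}

Let $G(x)^q=\int_0^1|w(x)-w(z)|^q|x-z|^{-1-jq}dz$, so that
$\|G\|_{L^q}\le\|w\|_{W^{j,q}}$. By H\"older's inequality,
\begin{equation}\label{taylor}
|u(z)-u(x)-(z-x)w(x)|\le G(x)|x-z|^{1+j}.
\end{equation}
As $w=0$ almost everywhere on $\{u=0\}$, we may assume $u(x)w(x)\ne0$. Set
\[d=\Bigl(\frac{|w(x)|}{2G(x)}\Bigr)^{1/j},\qquad\ell=\frac{|u(x)|}{|w(x)|}.\]
For $|x-z|\le d$, \eqref{taylor} gives $\Lambda\le\frac32|x-z|/\ell$. The
inner integral in \eqref{BM} is therefore $\les|w(x)|^q\min(d,\ell)^{-jq}$.

If $d\le2\ell$, this is $\les G(x)^q$. If $d>2\ell$, move from $x$ in the
direction in which $|u|$ initially decreases. By \eqref{taylor}, within
distance $2\ell$ we reach the set $N=\{u=0\}\cup\{0,1\}$. So it suffices to
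bound $\int|w|^q\operatorname{dist}(x,N)^{-jq}dx$ over the complement of $N$.

On a component $J$ of this complement, the fractional Hardy inequality, valid
as $jq<1$, reads
\[\int_J\frac{|w|^q\,dx}{\operatorname{dist}(x,\pa J)^{jq}}\les
\int_J\!\int_J\frac{|w(x)-w(z)|^q}{|x-z|^{1+jq}}\,dz\,dx
+|J|^{-jq}\int_J|w|^q\,dx.\]
If $u$ vanishes at both ends of $J$, then $w$ has mean zero on $J$, and the
last term is bounded by the double integral. The remaining components, at
most two, have an endpoint at $0$ or $1$. On them
$|J|\ge\operatorname{dist}(x,\{0,1\})$, so the last term is bounded by the
same Hardy inequality on $(0,1)$. Summing over $J$ proves \eqref{BM}.
\end{proof}

\section{Weighted Strichartz estimates}

Our main linear estimate involves the norms
\begin{align*}
\|u\|_{\cX}&=\|\sigma^\gamma u\|_{L^q}+\|Z^{\le1}u\|_{L^{q_0}}
+\|\pa u\|_{L^\infty L^2}+\sup_D(TU)^{-\mu}\|u\|_{k,q,D},\\
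\|f\|_{\cN}&=\|\sigma^{\gamma'}f\|_{L^{q'}}+\sum_D(TU)^\mu\|f\|_{k,q',D}.
\end{align*}

\begin{thm}\label{thm-lin}
Let $n\ge5$, and assume \eqref{H1} and \eqref{H2} with $7\kappa\le\nu_0$. Let
$1\le k<2$, with $k=1$ if $n\le6$. If
\[0\le\gamma<na-\frac12,\qquad\gamma'>\frac1q,\qquad2\gamma<k-\frac1q,\]
then $\|P^{-1}f\|_{\cX}\les\|f\|_{\cN}$.
\end{thm}

The proof rests on two known theorems. The first is the flat estimate.

\begin{thm}[\cite{GLS}]\label{thm-GLS}
If $0\le\gamma<na-\frac12$ and $\gamma'>\frac1q$, then
\[\|\sigma^\gamma\Box^{-1}f\|_{L^q}\les\|\sigma^{\gamma'}f\|_{L^{q'}}.\]
\end{thm}

In \cite{GLS} this is stated for $f$ supported in $t-r\ge1$, with $t^2-r^2$
in place of $\sigma$. The support condition can be removed as follows;
compare \cite{DGK}. Split the rest of $f$ into pieces supported where
$|t-r|\le1$ (put $L=1$) or where $L/2\le r-t\le L$, with $L\ge2$ dyadic.
Apply the estimate in the variables $((t+2L)/L,x/L)$. The weight
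$(t+2L)^2-r^2$ is $\approx\sigma$ on the support of the piece and
$\gtrsim\sigma$ on that of its solution. Scaling produces the factor
$L^{2(\gamma-\gamma'+\vartheta)}$. The exponent is negative, so the pieces
can be summed.

The second theorem concerns small perturbations. Let
$\|w\|_{X^s}^2=\sum_{l\in\mathbb Z}2^{2ls}\|S_lw\|_{X_l}^2$, where
\[\|w\|_{X_l}=2^{l/2}\|w\|_{L^2_{t,x}(r\le2^{-l})}
+\sup_{j\ge-l}\|r^{-1/2}w\|_{L^2_{t,x}(r\approx2^j)}.\]
Let $Y^s=(X^{-s})'$ and
\[\cY_\nu=Y^{\nu-1/2}+L^1\dot H^{\nu-1/2}+L^{p_\nu'}L^{q_\nu'}.\]
We state only the cases that we need.

\begin{thm}[{\cite[\S1]{MT}}]\label{thm-MT}
Let $Q$ be an operator of the same form as $P$, equal to $\Box$ for $r\le1$,
whose seminorms in \eqref{H1} of order $l\le2$ are sufficiently small. Let
$s=\nu-\frac12$ with $0\le\nu\le\nu_0$. Then
\begin{equation}\label{MT}
\|\pa w\|_{L^\infty\dot H^s\cap X^s}\les\|\pa w(0)\|_{\dot H^s}
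+\|Qw\|_{\cY_\nu},
\end{equation}
and for $\nu=0$ the right side also bounds $\|w\|_{L^{q_0}}$. For $Q=\Box$
and forcing in $Y^s$, \eqref{MT} holds for all $|s|\le1$. Moreover, if
$e\in\cS^{-1}$ is supported in $r\ge1$, then
\begin{equation}\label{MT2}
\begin{gathered}
\|e\,\pa w\|_{Y^s}\le C_e\|\pa w\|_{X^s},\\
\|r^{-1-\nu}w\|_{L^2}\les\|\pa w\|_{X^s},\qquad
\|f\|_{Y^s}\les\|r^{1-\nu}f\|_{L^2},
\end{gathered}
\end{equation}
where $C_e$ is a constant times the seminorms of $e$ of order at most $1$.
\end{thm}

For the second line of \eqref{MT2}, see also \cite[\S4]{MW}. For $|s|\le1$
and $f$ supported in $\R_+\times B$, we have in addition
\begin{equation}\label{Xloc}
\|w\|_{L^2H^s(B)}\les\|w\|_{X^s},\qquad\|f\|_{Y^s}\les\|f\|_{L^2H^s}.
\end{equation}
Indeed, for $l\le0$ Bernstein's inequality gives
$\|S_lw\|_{L^2H^1(B)}\les2^{l(n-1)/2}\|S_lw\|_{X_l}$. For $l>0$ we use
$\|\jx^{-1}S_lw\|_{L^2}\les\|S_lw\|_{X_l}$ and almost orthogonality. The
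second bound in \eqref{Xloc} is dual to the first.

Let $\psi$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. For
large $R$ define
\[(h,\tilde b,\tilde c)=\psi(x/R)\,(g-\mathbf m,\ b,\ c-\pa_\alpha b^\alpha)\]
and
\begin{equation}\label{Q}
Qw=\Box w+\pa_\alpha H^\alpha[w]+\tilde cw,\qquad
H^\alpha[w]=h^{\alpha\beta}\pa_\beta w+\tilde b^\alpha w.
\end{equation}
Then $Q=P$ for $r\ge2R$, and each seminorm of $(h,\tilde b,\tilde c)$ in
$\cS^{-1}\times\cS^{-2}\times\cS^{-3}$ is $o(1)$ as $R\to\infty$. Put
\[\|G\|_{\cY^k_\nu}=\|Z^{\le k}G\|_{\cY_\nu}
+\sum_{l<k}\|\jx^{l+1}\pa^lG(0)\|_{L^{m_\nu}}.\]

In the next three statements, $k\in\{1,2\}$ and $n\ge2k+3$. We take the
forcing terms to be smooth, with bounded support on bounded time intervals.
All estimates are causal. Whenever a term is absorbed, we first work on a
finite time interval, where it is finite.

\begin{lem}\label{lem-Q}
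Let $0\le\nu\le\nu_0$ and $s=\nu-\frac12$. If $R$ is large, then $w=Q^{-1}G$
satisfies
\[\|\pa Z^{\le k}w\|_{L^\infty\dot H^s\cap X^s}
+\|\jt^k\pa^{\le k+1}w\|_{L^2H^s(B)}\les\|G\|_{\cY^k_\nu}\]
for every ball $B$, and
\[\|Z^{\le k}w\|_{L^{q_0}}+\|Z^{\le k}H^\alpha[w]\|_{Y^{-1/2}}
+\|r^2Z^{\le k}(\tilde cw)\|_{L^2}\les\|G\|_{\cY^k_0}.\]
The same holds with $\Box$ in place of $Q$.
\end{lem}

\begin{proof}
All coefficients $e$ below are supported in $r\ge R$ and have seminorms
$o(1)$. Let $\cE_l$ be the set of finite sums of terms
\[e\,\pa Z^{\le l}w\quad(e\in\cS^{-1}),\qquad
t^ie\,Z^{\le k-i}w\quad(e\in\cS^{-2-i},\ 0\le i\le k).\]
We use \eqref{MT2}, and \eqref{hardy} with $m=2$ and $d=1+\nu$, which applies
as $2(k+1+\nu)<n$. They show that every element of $\cE_k$ has $Y^s$ norm at
most
\begin{equation}\label{small}
o(1)\,\|\pa Z^{\le k}w\|_{X^s}.
\end{equation}

By \eqref{tZ} and induction on $i$,
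\[t^ie\,\pa Z^{\le k-i}w\in\cE_{k-1}\qquad(e\in\cS^{-1-i},\ 1\le i\le k).\]
It follows that $\pa\cE_{k-1}\subset\cE_k$. Next, $Z^I$ maps $\cS^{-m}$ into
$\sum_{i\le|I|}t^i\cS^{-m-i}$, and $[Z,\pa]$ is a constant combination of the
$\pa_\alpha$. Leibniz's rule now gives, for $|I|\le k$,
\[Z^IH^\alpha[w]-H^\alpha[Z^Iw]\in\cE_{k-1},\qquad
Z^IH^\alpha[w]\in\cE_{\max(|I|,k-1)},\]
and it shows that $\jx Z^I(\tilde cw)$ is a sum of terms of the second kind.
As $[\Box,Z]$ is a constant multiple of $\Box$, we conclude that $QZ^Iw$ is a
constant combination of $Z^{\le k}G$ plus an element of $\cE_k$.

The Cauchy data of $w$ vanish, so the equation gives
\begin{equation}\label{data}
|\pa^2w(0)|\les|G(0)|,\qquad
|\pa Z^{\le k}w(0)|\les\sum_{l<k}\jx^{l+1}|\pa^lG(0)|.
\end{equation}
We apply \eqref{MT} to each $Z^Iw$ and absorb \eqref{small}. This proves the
bounds for $Z^{\le k}w$, and then those for $H^\alpha[w]$ and $\tilde cw$.

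Finally, \eqref{tZ} and \eqref{hardy} bound $\jt^k\pa^{\le k}w$ in
$L^2(\R_+\times B)$ by $\|\jx^{-1-\nu}Z^{\le k}w\|_{L^2}$. For the top order
we write $t^k\pa^{k+1}w=\pa(t^k\pa^kw)+O(t^{k-1})\pa^kw$ and use \eqref{tZ}
and \eqref{Xloc}.
\end{proof}

We fix $R$ so that the lemma holds for $\nu=0,\kappa,7\kappa$. It then also
holds, with the same constants, when the origin of time is moved forward.
This lets us insert time weights in \eqref{LE}, although $P$ is not assumed
to be stationary.

\begin{lem}\label{lem-weight}
If $G$ is supported in $\R_+\times B$, then
\[\|\jt^k\pa^{\le1}P^{-1}G\|_{L^2H^{k-1/2}(B)}
\les\|\jt^kG\|_{L^2H^{k-1/2+7\kappa}}.\]
\end{lem}

\begin{proof}
Enlarge $B$, and take $\chi\in C_0^\infty(B)$ equal to $1$ near
$\{r\le2R\}$ and on the support of $G$. Write $u=P^{-1}G$,
$s=k-\frac12+\kappa$, $\omega=(1+t)^k$ and
\[\|v\|_{(i,s)}=\|\jt^i\pa^{\le1}v\|_{L^2H^s(B)}.\]
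The function $u^\sharp=(1-\chi)u$ equals $Q^{-1}G^\sharp$, where
$G^\sharp=-[P,\chi]u$. Let
\[z=Q^{-1}(\omega G^\sharp)-\omega Q^{-1}G^\sharp.\]
We claim that
\begin{equation}\label{z}
\|z\|_{(0,s)}\les\|u\|_{(k-1/3,s)}.
\end{equation}

For any $G_j$ supported in $[j,j+1]\times B$,
\[\|\langle t-j\rangle^k\pa^{\le1}Q^{-1}G_j\|_{L^2H^s(B)}
\les\|G_j\|_{L^2H^s}.\]
For $t\le j+3$ this is the energy inequality. For later times, apply
Lemma~\ref{lem-Q}, with $\nu=\kappa$ and time origin $j$, to
$(1-\phi(t-j))Q^{-1}G_j$. Its forcing term has bounded support, lying in
$j+2\le t\le j+3$. There the homogeneous equation controls its derivatives of
order at most $k$ in $L^2H^{\kappa-1/2}$, and \eqref{Xloc} applies.

Now take $G_j=\mathbf 1_{[j,j+1]}G^\sharp$, and write
\[z=\sum_jQ^{-1}\bigl((\omega-\omega(j))G_j\bigr)
-\sum_j(\omega-\omega(j))Q^{-1}G_j.\]
Since $|\omega(t)-\omega(j)|\les\langle j\rangle^{k-1}\langle t-j\rangle^k$,
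\[\|z\|_{(0,s)}\les\sum_j\langle j\rangle^{k-1}\|G_j\|_{L^2H^s}
\les\|\jt^{k-1/3}G^\sharp\|_{L^2H^s},\]
which proves \eqref{z}.

Because $Qz=-[P,\omega]u^\sharp$, we have
\[P\bigl(\omega u+(1-\chi)z\bigr)=\omega G
+\bigl([P,\omega]u-(1-\chi)[P,\omega]u^\sharp\bigr)-[P,\chi]z.\]
The right side is supported in $\R_+\times B$. By \eqref{LE} and \eqref{z},
\[\|u\|_{(k,s-\kappa)}\les\|\jt^kG\|_{L^2H^s}+\|u\|_{(k-1/3,s)}.\]
By interpolation,
\[\|u\|_{(k-1/3,s)}\les\|u\|_{(k,s-\kappa)}^{1-\frac1{3k}}
\|u\|_{(0,s+(3k-1)\kappa)}^{\frac1{3k}}.\]
By \eqref{LE}, the last norm is $\les\|G\|_{L^2H^{s+3k\kappa}}$, and
$s+3k\kappa\le k-\frac12+7\kappa<2$. Young's inequality completes the proof.
\end{proof}

Fix $\chi\in C_0^\infty(\R^n)$ equal to $1$ near $\{r\le2R\}$. The gluing
below follows the pattern of \cite{SS,Burq,MW}. The essential new bound is
the one in $\dot H^{-1/2}$.

\begin{prop}\label{prop}
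Let $u=P^{-1}f$ and $v=(1-\chi)u-\Box^{-1}((1-\chi)f)$. Then
\begin{multline*}
\|\sigma^{-\mu}Z^{\le k}u\|_{L^q}+\|Z^{\le k}u\|_{L^{q_0}}
+\|\pa u\|_{L^\infty L^2}+\|\jt\chi u\|_{L^q}\\
+\|Z^{\le k}v\|_{L^\infty(\dot H^{1/2}\cap\dot H^{-1/2})}
\les\|\sigma^\mu Z^{\le k}f\|_{L^{q'}}.
\end{multline*}
\end{prop}

\begin{proof}
Normalize the right side to be $1$, and let $B$ be a large ball. By
\eqref{hardy2}, the same norm of $\chi f$ is $O(1)$. By
Lemma~\ref{lem-trace}, both $f$ and $(1-\chi)f$ are $O(1)$ in $\cY^k_\nu$.

\emph{The compact region.} We have
\[u=(1-\chi)Q^{-1}f+E(\chi f)+P^{-1}G,\qquad
G=[P,\chi]Q^{-1}f-E'(\chi f).\]
Apply Lemma~\ref{lem-Q} with $\nu=7\kappa$, together with \eqref{param} and
\eqref{hardy2}. They give $\|\jt^kG\|_{L^2H^{k-1/2+7\kappa}}\les1$, and they
bound the first two terms of $u$ on $B$. With Lemma~\ref{lem-weight} we
obtain
\[\|\jt^k\pa^{\le1}u\|_{L^2H^{k-1/2}(B)}\les1.\]
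By \eqref{hardy2} and the embedding $W^{1,q'}\subset L^2$ on the cylinders
$[j,j+1]\times B$, the function $\jt^k\pa^{\le k-1}f$ is bounded in
$L^2(\R_+\times B)$. Using the equation for the higher time derivatives, we
find
\begin{equation}\label{near}
\|\jt^k\pa^{\le k+1}u\|_{L^2H^{-1/2}(B)}\les1.
\end{equation}

We now apply \eqref{loc1} and \eqref{loc2} to $\pa^{\le k}(\chi u)$ on
$[t_j,j+2]$. Here $t_j\in[j,j+1]$ is chosen so that
$\|\pa^{\le k+1}u(t_j)\|_{H^{-1/2}(B)}$ does not exceed its $L^2$ mean over
$[j,j+1]$. On $[0,1]$ we start from $t=0$, using \eqref{trace} and the
analogue of \eqref{data} for $P$. The commutators are controlled by
\eqref{near}. Summing in $j$ gives
\[\|\jt^k\pa^{\le k}(\chi u)\|_{L^q\cap L^{q_0}}
+\|\pa(\chi u)\|_{L^\infty L^2}\les1.\]
This is all that we need for $\chi u$.

\emph{The exterior region.} The function $w=(1-\chi)u$ solves
$Qw=(1-\chi)f+G^\sharp$, with $G^\sharp=-[P,\chi]u$. By \eqref{near},
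$\|Z^{\le k}G^\sharp\|_{L^2H^{-1/2}}\les1$. Moreover $G^\sharp(0)=0$ and
$|\pa G^\sharp(0)|\les\mathbf 1_B|f(0)|$. Hence $\|Qw\|_{\cY^k_0}\les1$.
Lemma~\ref{lem-Q} and \eqref{cone} give the required bounds for $w$. The same
lemma for $\Box$ then gives the $\dot H^{1/2}$ bound for $v$.

\emph{The bound in $\dot H^{-1/2}$.} Since $H^\alpha[w]$ vanishes at $t=0$,
\eqref{Q} gives
\[v=-\pa_\alpha\Box^{-1}H^\alpha[w]+v',\qquad
v'=\Box^{-1}(G^\sharp-\tilde cw).\]
At $t=0$ we have $\jx^2|\pa H^\alpha[w]|\les\jx|f|$, by \eqref{data}.
Together with Lemma~\ref{lem-Q}, this shows that
$\|H^\alpha[w]\|_{\cY^k_0}\les1$. So Lemma~\ref{lem-Q} for $\Box$ bounds
$Z^{\le k}\pa_\alpha\Box^{-1}H^\alpha[w]$ in $L^\infty\dot H^{-1/2}$.

For $v'$ we apply \eqref{MT}, with $Q=\Box$ and $\nu=0$, to
$|\nabla|^{-1}Z^Iv'$. By \eqref{data},
$|\pa Z^{\le k}v'(0)|\les\mathbf 1_B|f(0)|$, which is bounded in
$L^{2n/(n+3)}\subset\dot H^{-3/2}$. By \eqref{MT2}, it remains to bound
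$r|\nabla|^{-1}Z^{\le k}(G^\sharp-\tilde cw)$ in $L^2$. For $n\ge5$, the
Stein--Weiss inequality and the weighted bounds for Riesz transforms give
\[\|r|\nabla|^{-1}\varphi\|_{L^2}\les\|r^2\varphi\|_{L^2},\qquad
\|r|\nabla|^{-1}\nabla\varphi\|_{L^2}\les\|r\varphi\|_{L^2}.\]
The first of these and Lemma~\ref{lem-Q} handle $\tilde cw$. Both together
handle $G^\sharp$, because a compactly supported element of $H^{-1/2}$ can be
written as $\varphi_0+\pa_i\varphi_i$ with compactly supported
$\varphi_\alpha\in L^2$.
\end{proof}

By density, the proposition holds whenever its right side is finite.

\begin{proof}[Proof of Theorem~\ref{thm-lin}]
Now $k\in[1,2)$. Let $u$ and $v$ be as in Proposition~\ref{prop}; both depend
linearly on $f$. The case of one vector field in that proposition bounds
$\|Z^{\le1}u\|_{L^{q_0}}$ and $\|\pa u\|_{L^\infty L^2}$. It also bounds
$\|\sigma^\gamma\chi u\|_{L^q}$, since $2\gamma<1$.

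Choose $\theta\in[0,\frac12]$ with
\begin{equation}\label{theta}
\theta<k-na,\qquad2\gamma<(n+1)a-\frac12+\theta.
\end{equation}
This is possible because $k>na$, and because the second inequality holds both
for $\theta=\frac12$ and for $\theta=k-na$, where it reads
$2\gamma<k-\frac1q$.

Fix cells $D$ and $D'$, the latter with parameters $T',U'$, and replace $f$
by $\zeta_{D'}f$. For $l=1$, and also for $l=2$ if $n\ge7$,
Proposition~\ref{prop} and \eqref{KS} give
\begin{multline*}
(TU)^{-\mu}|D|^{1/q}\|u\|_{W^{l,q}_y(D)}
+U^\theta(T^{n-1}U)^{1/2}\|\zeta_Dv(t)\|_{H^{l-\theta}_{y'}}\\
\les(T'U')^\mu|D'|^{1/q'}\|f\|_{W^{l,q'}_y(D')}.
\end{multline*}
If $k>1$, we interpolate by $(\cdot,\cdot)_{k-1,q}$. Then we sum over $D'$.
This bounds the last term of $\|u\|_{\cX}$. As $k-\theta>na$, Sobolev
embedding in $y'$ also gives
\begin{align*}
\|\sigma^\gamma\zeta_Dv\|_{L^q}
&\les(TU)^\gamma(T^nU)^{1/q}U^{-\theta}(T^{n-1}U)^{-1/2}\|f\|_{\cN}\\
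&=T^{\gamma+\frac12-na}U^{\gamma-a-\theta}\|f\|_{\cN}.
\end{align*}
The exponent of $T$ is negative, and by \eqref{theta} so is the sum of the
two exponents. Since $1\le U\les T$, we can sum over $D$ to obtain
$\|\sigma^\gamma v\|_{L^q}\les\|f\|_{\cN}$. The remaining part of $u$ is
$\Box^{-1}((1-\chi)f)$, to which Theorem~\ref{thm-GLS} applies.
\end{proof}

\section{Small data global existence}

Given $p_c<p<1+\frac4{n-3}$, we choose the parameters. If
$p<p_{\mathrm{conf}}$, let $q=p+1$. Otherwise take $q$ slightly less than
$q_0=p_{\mathrm{conf}}+1$. In both cases
\begin{equation}\label{qchoice}
p_c<q-1\le p,\qquad q\le\frac{(p-1)q}{q-2}\le q_*.
\end{equation}
The inequality $q-1>p_c$ is equivalent to $(n-1)a>\frac1{q-1}$. It implies
\[na-\frac12>\frac1{q(q-1)},\qquad\vartheta<\frac{q-2}{q(q-1)}.\]
Take $\gamma<na-\frac12$ slightly larger than $\frac1{q(q-1)}$. We can then
choose $\gamma'$ and $\mu$ with
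\begin{equation}\label{choice}
\frac1q<\gamma'<\min(1,p\gamma),\qquad
\vartheta<2\mu<\min(1,(p-1)\gamma).
\end{equation}
If $n\ge7$, take $k\in(1,1+\frac1q)$ with $2\gamma<k-\frac1q$, which is
possible as $2\gamma<1$. If $n=5,6$, take $k=1$. In that case
$q-1>p_c>\sqrt2$, so $\frac2{q(q-1)}<1-\frac1q$, and again
$2\gamma<k-\frac1q$. Finally, let $\kappa_0=\nu_0/7$.

\begin{thm}\label{thm-main}
Under the hypotheses of Theorem~\ref{thm1}, there is $\ep_0>0$ such that, if
\[\|\jx^4u_0\|_{H^4}+\|\jx^4u_1\|_{H^4}\le\ep\le\ep_0,\]
then \eqref{main} has a unique global solution in $\cX$, and
$\|u\|_{\cX}\les\ep$.
\end{thm}

\begin{proof}
By \eqref{sob}, $\|u\|_{\cX}$ controls $\sigma^\gamma u$ in
$L^q\cap L^{q_*}$. Thus, by \eqref{qchoice},
\begin{equation}\label{V}
\bigl\|\sigma^{(p-1)\gamma}|u|^{p-1}\bigr\|_{L^{q/(q-2)}}
\les\|u\|_{\cX}^{p-1}.
\end{equation}
H\"older's inequality gives
$\|\sigma^{\gamma'}F_p(u)\|_{L^{q'}}\les\|u\|_{\cX}^p$. By
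Lemma~\ref{lem-chain} and \eqref{choice},
\[\sum_D(TU)^\mu\|F_p(u)\|_{k,q',D}\les
\sum_D(TU)^{2\mu-(p-1)\gamma}\|u\|_{\cX}^p\les\|u\|_{\cX}^p.\]
Hence $\|F_p(u)\|_{\cN}\les\|u\|_{\cX}^p$.

Let $u^0=\phi(t)(u_0+tu_1)$. On its support $\sigma\approx\jx^2$, and the
coefficients of $Z$ are $O(\jx)$. Since $2\mu+2+na<4$ and $\gamma'<1$, the
Sobolev and H\"older inequalities give
$\|u^0\|_{\cX}+\|Pu^0\|_{\cN}\les\ep$. By Theorem~\ref{thm-lin}, the map
\[u\mapsto u^0+P^{-1}\bigl(F_p(u)-Pu^0\bigr)\]
preserves the ball $\{\|u\|_{\cX}\le C\ep\}$ if $C$ is large and $\ep$ is
small.

We prove contraction in a weaker norm. Iterating \eqref{loc1} and
\eqref{loc2} over unit intervals shows that, for $C_0$ large,
\begin{equation}\label{weak}
\|e^{-C_0t}P^{-1}f\|_{L^q}\les\|e^{-C_0t}f\|_{L^{q'}}.
\end{equation}
Since $|F_p(u)-F_p(w)|\les(|u|+|w|)^{p-1}|u-w|$, \eqref{V} shows that the map
has Lipschitz constant $O(\ep^{p-1})$ for the distance
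$\|e^{-C_0t}(u-w)\|_{L^q}$. The ball is complete for this distance, by weak
lower semicontinuity of the norms. So there is a fixed point, and it solves
\eqref{main}. Uniqueness follows from \eqref{loc2} on time intervals so short
that the norm in \eqref{V} is small on them.
\end{proof}

\section{Exterior domains}

We now prove Theorem~\ref{thm2}. Take $q=p+1$, and $\gamma,\gamma',\mu$ as in
the previous section. After rescaling, $\cK\subset\{r<\frac12\}$. In this
section $\chi$ equals $1$ for $r\le1$ and is supported in $r<2$, and
$\Box^{-1}$ still refers to $\R_+\times\R^n$.

\begin{lem}\label{lem-comp}
Let $G$ be supported in $r\le4$, with
$\|G\|_{L^2(\jt\approx T)}\le T^{-\lambda}$ for all dyadic $T\ge1$. If
$\lambda>2\gamma+\vartheta$, then $\|\sigma^\gamma\Box^{-1}G\|_{L^q}\les1$.
\end{lem}

\begin{proof}
Fix a cell $D$. Split $G$ into an early part, where $t+4\le c_0U$ for a small
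constant $c_0$, and a late part. The late part has $L^2$ norm
$O(U^{-\lambda})$. By Theorem~\ref{thm-MT} with $s=0,-\frac12,-1$ and
\eqref{Xloc}, its solution $w$ satisfies
\[\|w\|_{L^{q_0}}+\|(w,\nabla w,\Omega w)\|_{L^\infty L^2}\les U^{-\lambda}.\]
If $U\approx T$, H\"older's inequality gives
$\|w\|_{L^q(D)}\les T^{\vartheta-\lambda}$. If $U\ll T$, Sobolev embedding on
the sets $[j,j+1]\times\mathbb S^{n-1}$ gives
$\|w\|_{L^q(D)}\les T^{1/q-(n-1)a}U^{-\lambda}=T^{1/2-na}U^{-\lambda}$.

The early part has $L^1$ norm $O(U^{1/2})$. Between its support and $D$, the
fundamental solution is a function of size $O((TU)^{-(n-1)/2})$. It therefore
contributes $O(T^{1/2-na}U^{-1})$ to the $L^q(D)$ norm. All three bounds are
summable against $(TU)^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
We use Morawetz's conformal multiplier \cite{Mor}; see \cite{GK} for its use
near $p_c$ when $n=3$. The point is that the norm in Theorem~\ref{thm-GLS}
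controls the potential energy.

Let $\cK$ be star-shaped about the origin. Replace $F_p$ by the Lipschitz
function
\[F^N(t,u)=\phi(t/N)F_p(\max(-N,\min(u,N))).\]
The problem then has a global $H^2$ solution $u$, supported in $r\les\jt$.
The primitive $\Phi=\int_0^uF^N$ vanishes for $t\ge3N$, and
$|\Phi|+\jt|\pa_t\Phi|+|uF^N|\les|u|^q$. Put
\[\cM=\|\sigma^\gamma u\|_{L^q([0,3N]\times\cO)},\qquad
\delta^2=\ep^2+\cM^q.\]
All constants below are independent of $N$.

Multiply the equation by $(1+t^2+r^2)\pa_tu+2tx\cdot\nabla u+(n-1)tu$. The
boundary term has a favorable sign, and the conformal energy controls
$\|Z^{\le1}u\|_{L^2_x}^2$ \cite[\S6.3]{Hor}. Integrating the nonlinear term
by parts gives
\[\|Z^{\le1}u(t)\|_{L^2_x}^2\les\ep^2
+\mathbf 1_{t\le3N}\jt^2\|u(t)\|_{L^q_x}^q
+\int_0^{\min(t,3N)}\langle s\rangle\|u(s)\|_{L^q_x}^q\,ds.\]
We have $\sigma\gtrsim\jt$, and $\gamma q<1$ since $na-\frac12<\frac1q$.
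Therefore
\begin{equation}\label{conf}
\int_0^T\|Z^{\le1}u(t)\|_{L^2_x}^2\,dt\les T^{2-\gamma q}\delta^2,\qquad T\ge1.
\end{equation}

For large $T$ let $w=\zeta u$, where $\zeta$ is a cutoff at scale $T$,
supported in $\{t\approx T,\ r\le t/2\}$ and equal to $1$ on
$[T,2T]\times\{r\le4\}$. The multiplier
$\mathcal Aw=(r\pa_rw+\frac{n-1}2w)/(1+r)$ gives, outside a star-shaped
obstacle \cite{MS},
\[\iint_{r\le4}|\pa^{\le1}w|^2\les\Bigl|\iint\Box w\,\mathcal Aw\Bigr|.\]
Here $\Box w=\zeta F^N+[\Box,\zeta]u$. Since $F^N\pa_ru=\pa_r\Phi$, an
integration by parts bounds the contribution of the first term by
$T^{-2\gamma q}\cM^q$. On the support of $\zeta$ we have
$T|\pa u|\les|Zu|$. So, by \eqref{conf} and Hardy's inequality, the second
term contributes $O(T^{-1-\gamma q}\delta^2)$. Using \eqref{conf} directly
for bounded $T$, we obtain
\[\|\pa^{\le1}u\|_{L^2(\jt\approx T,\ r\le4)}\les T^{-\gamma q}\delta.\]

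By \eqref{choice}, $\gamma q>2\gamma+\vartheta$. Space-time Sobolev embedding
now bounds $\sigma^\gamma\chi u$ in $L^q$. The function
$(1-\chi)(u-\ep u^0)$, with $u^0=\phi(t)(u_0+tu_1)$, is $\Box^{-1}$ of
\[(1-\chi)F^N-\ep\Box((1-\chi)u^0)-[\Box,\chi]u.\]
Theorem~\ref{thm-GLS} applies to the first two terms and
Lemma~\ref{lem-comp} to the third. Thus
\[\cM\le\|\sigma^\gamma u\|_{L^q(\R_+\times\cO)}\les\ep+\cM^{q/2}+\cM^p.\]
For fixed $N$, $\cM$ is continuous in $\ep$ and vanishes at $\ep=0$. Hence
$\cM\les\ep$ for $\ep$ below a threshold independent of $N$.

By \eqref{conf}, the solutions are bounded in $H^1((0,T)\times\cO)$ for each
$T$, uniformly in $N$. A subsequence converges weakly in these spaces and, by
Rellich's theorem, strongly in $L^p_{\mathrm{loc}}$. Its limit is a weak
solution, with $\|\sigma^\gamma u\|_{L^{p+1}}\les\ep$. We do not claim
uniqueness in this case.
\end{proof}

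\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Let $\cO_4=\cO\cap\{r<4\}$ and $m=\frac{2n}{n+1}$. For $f$ vanishing on the
boundary, put $f_1=\chi(x/2)f$ and $f_2=f-f_1$. With $w=(1-\chi)u$, define
\begin{align*}
\|u\|_{\cX_e}&=\|\sigma^\gamma w\|_{L^q}+\|\sigma^{-\mu}Z^{\le1}w\|_{L^q}
+\|\jt\pa^{\le1}u\|_{(L^2\cap L^\infty)_tH^{1/2}(\cO_4)},\\
\|f\|_{\cN_e}&=\|\sigma^{\gamma'}f_2\|_{L^{q'}}
+\|\sigma^\mu Z^{\le1}f_2\|_{L^{q'}}+\|\jt\pa^{\le1}f_1\|_{L^2L^m}.
\end{align*}
We claim that the Dirichlet solution of $\Box u=f$ with vanishing data
satisfies $\|u\|_{\cX_e}\les\|f\|_{\cN_e}$.

By Melrose's theorem \cite{Mel}, a Dirichlet wave with data supported in a
fixed ball has local energy norm $O(\jt^{-n/2})$ times the initial energy
norm. Take data $(0,e)$ with $e\in L^2(\cO_4)$ or $e\in H_0^1(\cO_4)$. In the
second case, apply the theorem also to the time derivative and use elliptic
regularity. By interpolation, the wave $z$ satisfies
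\[\|\pa^{\le1}z(t)\|_{H^{1/2}(\cO_4)}\les\jt^{-n/2}\|e\|_{H^{1/2}(\R^n)},\]
where $e$ is extended by zero.

The function $u-(1-\chi)\Box^{-1}f_2$ has forcing term
$e=f_1+[\Box,\chi]\Box^{-1}f_2$. By Lemma~\ref{lem-Q} and
$W^{1,m}\subset H^{1/2}$, we have
$\|\jt e\|_{L^2H^{1/2}}\les\|f\|_{\cN_e}$. Since
$\jt^{1-n/2}\in L^1\cap L^2$, Duhamel's formula bounds the last term of
$\|u\|_{\cX_e}$. Next, $\Box w=f_2+G$ with $G=(1-\chi)f_1-[\Box,\chi]u$, and
we now know that
\[\|\jt G\|_{L^2}+\|G\|_{\cY^1_0}\les\|f\|_{\cN_e}.\]
Lemma~\ref{lem-Q} and \eqref{cone} bound the second term of $\|u\|_{\cX_e}$.
Theorem~\ref{thm-GLS} and Lemma~\ref{lem-comp}, with $\lambda=1$, bound the
first. This proves the claim.

Let $d=\min(p-1,\frac2{n-3})$, so that $|F_p'(u)|\les|u|^d$. Since
$H^{3/2}\subset L^{2n/(n-3)}$, the function $|u|^d$ is bounded in
$L^\infty L^n(\cO_4)$ by $\|u\|_{\cX_e}^d$. Also $H^{1/2}\subset L^{m'}$ and
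$\frac1m=\frac1n+\frac1{m'}$. For the outer part we use $u=w$ on $r\ge2$,
H\"older's inequality, \eqref{choice} and \eqref{hardy2}. Altogether,
\[\|F_p(u)\|_{\cN_e}\les\|u\|_{\cX_e}^{1+d}+\|u\|_{\cX_e}^p.\]

The iteration of Theorem~\ref{thm-main} now applies, with \eqref{weak}
replaced by
\begin{multline*}
\|e^{-C_0t}u\|_{L^2L^{m'}(\cO_4)}+\|e^{-C_0t}w\|_{L^q}\\
\les\|e^{-C_0t}f_1\|_{L^2L^m}+\|e^{-C_0t}f_2\|_{L^{q'}}.
\end{multline*}
This follows from the same decomposition with one derivative fewer. One uses
\eqref{loc1} for $\Box^{-1}f_2$, the energy inequality for the Dirichlet
propagator at regularity $\frac12$ for the forcing term $e$, and \eqref{loc2}
for $w$. The fixed point has bounded support on bounded time intervals, so it
lies in $H^1((0,T)\times\cO)$ for every $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} E. Adamson, J. Metcalfe, C. Wang, The Strauss conjecture for
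the wave equation with scattering damping, arXiv:2610.14614.

\bibitem{BIN} O. V. Besov, V. P. Il'in, S. M. Nikol'skii, \emph{Integral
representations of functions and imbedding theorems}, Vol. II, Winston, 1979.

\bibitem{BH} J.-F. Bony, D. H\"afner, Low frequency resolvent estimates for
long range perturbations of the Euclidean Laplacian, \emph{Math. Res. Lett.}
17 (2010).

\bibitem{BR} J.-M. Bouclet, J. Royer, Local energy decay for the damped wave
equation, \emph{J. Funct. Anal.} 266 (2014).

\bibitem{BM} G. Bourdaud, Y. Meyer, Fonctions qui op\`erent sur les espaces
de Sobolev, \emph{J. Funct. Anal.} 97 (1991).

\bibitem{Burq} N. Burq, Global Strichartz estimates for nontrapping
geometries: about an article by H. Smith and C. Sogge, \emph{Comm. Partial
Differential Equations} 28 (2003).

\bibitem{DGK} P. D'Ancona, V. Georgiev, H. Kubo, Weighted decay estimates for
the wave equation, \emph{J. Differential Equations} 177 (2001).

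\bibitem{DMSZ} Y. Du, J. Metcalfe, C. D. Sogge, Y. Zhou, Concerning the
Strauss conjecture and almost global existence for nonlinear Dirichlet-wave
equations in 4-dimensions, \emph{Comm. Partial Differential Equations} 33
(2008).

\bibitem{GK} V. Georgiev, H. Kubo, Global solvability for nonlinear wave
equations with singular potential, arXiv:2201.07128.

\bibitem{GLS} V. Georgiev, H. Lindblad, C. D. Sogge, Weighted Strichartz
estimates and global existence for semilinear wave equations, \emph{Amer. J.
Math.} 119 (1997).

\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge, Y. Zhou, On
abstract Strichartz estimates and the Strauss conjecture for nontrapping
obstacles, \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{Hor} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic
differential equations}, Springer, 1997.

\bibitem{John} F. John, Blow-up of solutions of nonlinear wave equations in
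three space dimensions, \emph{Manuscripta Math.} 28 (1979).

\bibitem{Kat} D. Kateb, On the boundedness of the mapping $f\mapsto|f|^\mu$,
$\mu>1$, on Besov spaces, \emph{Math. Nachr.} 248/249 (2003).

\bibitem{LMSTW} H. Lindblad, J. Metcalfe, C. D. Sogge, M. Tohaneanu, C. Wang,
The Strauss conjecture on Kerr black hole backgrounds, \emph{Math. Ann.} 359
(2014).

\bibitem{Mel} R. B. Melrose, Singularities and energy decay in acoustical
scattering, \emph{Duke Math. J.} 46 (1979).

\bibitem{MS} J. Metcalfe, C. D. Sogge, Long-time existence of quasilinear
wave equations exterior to star-shaped obstacles via energy methods,
\emph{SIAM J. Math. Anal.} 38 (2006).

\bibitem{MT} J. Metcalfe, D. Tataru, Global parametrices and dispersive
estimates for variable coefficient wave equations, \emph{Math. Ann.} 353
(2012).

\bibitem{MTT} J. Metcalfe, D. Tataru, M. Tohaneanu, Price's law on
nonstationary space-times, \emph{Adv. Math.} 230 (2012).

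\bibitem{MW} J. Metcalfe, C. Wang, The Strauss conjecture on asymptotically
flat space-times, \emph{SIAM J. Math. Anal.} 49 (2017); arXiv:1605.02157.

\bibitem{MSS} G. Mockenhaupt, A. Seeger, C. D. Sogge, Local smoothing of
Fourier integral operators and Carleson--Sj\"olin estimates, \emph{J. Amer.
Math. Soc.} 6 (1993).

\bibitem{Mor} C. S. Morawetz, The limiting amplitude principle, \emph{Comm.
Pure Appl. Math.} 15 (1962).

\bibitem{NZ} S. Nonnenmacher, M. Zworski, Quantum decay rates in chaotic
scattering, \emph{Acta Math.} 203 (2009).

\bibitem{Osw} P. Oswald, On the boundedness of the mapping $f\to|f|$ in Besov
spaces, \emph{Comment. Math. Univ. Carolin.} 33 (1992).

\bibitem{Sid} T. C. Sideris, Nonexistence of global solutions to semilinear
wave equations in high dimensions, \emph{J. Differential Equations} 52
(1984).

\bibitem{SS} H. F. Smith, C. D. Sogge, Global Strichartz estimates for
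nontrapping perturbations of the Laplacian, \emph{Comm. Partial Differential
Equations} 25 (2000).

\bibitem{SW} C. D. Sogge, C. Wang, Concerning the wave equation on
asymptotically Euclidean manifolds, \emph{J. Anal. Math.} 112 (2010).

\bibitem{Ta01} D. Tataru, Strichartz estimates in the hyperbolic space and
global existence for the semilinear wave equation, \emph{Trans. Amer. Math.
Soc.} 353 (2001).

\bibitem{Ta02} D. Tataru, Strichartz estimates for second order hyperbolic
operators with nonsmooth coefficients III, \emph{J. Amer. Math. Soc.} 15
(2002).

\bibitem{WY} C. Wang, X. Yu, Concerning the Strauss conjecture on
asymptotically Euclidean manifolds, \emph{J. Math. Anal. Appl.} 379 (2011).

\bibitem{YZ} B. Yordanov, Q. S. Zhang, Finite time blow up for critical wave
equations in high dimensions, \emph{J. Funct. Anal.} 231 (2006).

\end{thebibliography}

\end{document}
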